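\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{pbm}[theorem]{Problem}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
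\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}

\title[Quasi-invariants and adjoint quotient maps]
{Multiderivations, quasi-invariants, and adjoint quotient maps of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshinaga identified the second relative de Rham cohomology of an adjoint
quotient map of type ADE with the invariant multiderivations of multiplicity
five. We prove this for every simple Lie algebra and extend it to every degree:
the double dual of the cohomology is the free module of equivariant
$2$-quasi-invariants with values in the cohomology of the flag manifold.
The cohomology itself is free in degrees at most three, but not in general.
We decide its freeness in all cases except degree five in rank at least three,
and three odd degrees in type $G_2$.
\end{abstract}

\maketitle

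\section{Introduction}

The smallest case already shows which algebraic object governs the relative
de Rham cohomology of an adjoint quotient map. For $\mathfrak{sl}_2$ this map is
the quadratic form $q=x^2+y^2+z^2$ on $\bC^3$, and the relative de Rham complex
consists of the polynomial forms modulo $dq$. Put
$\lambda=x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy$, and integrate cohomology
classes over cycles in the fiber $q=r^2$.
\begin{itemize}
\item[(i)] In degree $0$ the cohomology is $\bC[q]$. Evaluation at a point gives
$\bC[r^2]$.
\item[(ii)] In degree $2$ the form $\lambda$ is not a cocycle, and the cohomology
is generated by $q\lambda$. Integration over the real sphere gives
$r^5\bC[r^2]$.
\end{itemize}
There is no other cohomology. So the periods fill the ring
$$
\bC[r^2,r^5]=\{f\in\bC[r]\mid f(r)-f(-r)\in(r^5)\}.
$$
This is the first instance of the ring $Q_2$, where $Q_m$ denotes the ring of
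$m$-quasi-invariants of a reflection group, introduced by Chalykh and Veselov
\cite{cv}.

Now let $\fg$ be any complex simple Lie algebra, with adjoint group $G$, maximal
torus $T$, Weyl group $W$ and Weyl arrangement $\A$. Let $\cH^k$ be the $k$-th
relative de Rham cohomology of $\chi:\fg\to\fg/\!/G$. For $\fg$ of type ADE,
Yoshinaga \cite[Theorem 4.2]{yos} proved that
\begin{equation}\label{eq:yos}
\cH^2\cong D(\A,5)^W,
\end{equation}
where $D(\A,5)$ is the module of multiderivations of constant multiplicity $5$.
His proof uses the fact that $\bigwedge^2\fg$ is a small representation, which
confines it to these types and to this degree. He asked for the structure of
$\cH^k$ in general \cite[Problem 5.3]{yos}, and expected non-constant
multiplicities in the non simply laced types. We know of no later work on this
problem.

We prove that (\ref{eq:yos}) holds in all types with the same constant
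multiplicity, as the case $j=1$ of a statement about every degree. The period
map satisfies
$$
\bigl(Q_{j+1}\otimes H^{2j}(G/T)\bigr)^W\subset\per(\cH^{2j})\subset
\bigl(Q_{2}\otimes H^{2j}(G/T)\bigr)^W,
$$
and for every $k$ it identifies the double dual of $\cH^k$ with the free module
$(Q_2\otimes H^k(G/T))^W$ (Theorem \ref{thm:main}).

It is then natural to hope that $\cH^k$ is itself free, so that the double dual
can be dropped. This is true for $k\leq3$, but it is false for $k=4$ as soon as
$\fg\neq\mathfrak{sl}_2$. In rank at least four, for example, $\cH^k$ is not
free for any $k\neq5$ with $4\leq k<\dim\fg$. Theorem \ref{thm:free} decides
freeness for all pairs $(\fg,k)$, except for $k=5$ in rank at least three and
$k=5,7,9$ in type $G_2$. These cases remain open.

In \S\ref{sec:quasi} we review quasi-invariants and their relation to
multiderivations. In \S\ref{sec:adj} we define the period map and prove the main
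theorem. Freeness and torsion are treated in \S\ref{sec:free}, and
\S\ref{sec:pbm} collects the remaining questions.

\section{Coxeter multiarrangements and quasi-invariants}\label{sec:quasi}

Let $\fh$ be the Lie algebra of $T$ and $\Phi$ the root system. Put
$\ell=\dim\fh$, $N=|\Phi^+|$ and $n=\dim\fg=2N+\ell$. Write $S=\bC[\fh]$ and
$$
R=S^W=\bC[\fg]^G=\bC[P_1,\dots,P_\ell],
$$
where the $P_i$ are homogeneous of degrees $2=d_1<d_2\leq\dots\leq d_\ell$ and
real on the real span of the coroots. We take $P_1(x)=(x,x)$, the Killing form.
Let $B=\Spec R$, with quotient maps $\pi:\fh\to B$ and $\chi:\fg\to B$. Put
$\Delta=\prod_{\alpha\in\Phi^+}\alpha$. We regard
$\partial_i=\partial/\partial P_i$ as a rational vector field on $\fh$.

\begin{defn}
For $m\geq0$, the ring of $m$-quasi-invariants and the module of
multiderivations of multiplicity $m$ are
\begin{align*}
Q_m=Q_m(W)&=\{f\in S\mid (1-s_\alpha)f\in\alpha^{2m+1}S,\ \forall\alpha\in\Phi\},\\
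D(\A,m)&=\{\delta\in\Der_S\mid \delta\alpha\in\alpha^mS,\ \forall\alpha\in\Phi\}.
\end{align*}
\end{defn}

Terao \cite{ter} proved that $D(\A,m)$ is free. The counterpart for
quasi-invariants was conjectured by Feigin and Veselov \cite{feiv}, who settled
the dihedral case, and was proved by Etingof and Ginzburg.

\begin{theorem}\label{thm:eg}\cite{eg,beg}
The ring $Q_m$ is a free $R$-module of rank $|W|$.
\end{theorem}

Put $H^k=H^k(G/T,\bC)$ and $H=\bigoplus H^k$. The group $W$ acts on $H$ through
its right action on $G/T$. By Borel's theorem $H$ is the coinvariant algebra
with degrees doubled. In particular it is the regular representation, and
$H^{2N}$ is the sign representation. For $x\in\fh$ let $c(x)\in H^2$ be the
class of the invariant form $(X,Y)\mapsto(x,[X,Y])$. Then $c:\fh\to H^2$ is an
isomorphism of $W$-modules \cite{bh}. Define
\begin{align}
\cQ_m^k&=(Q_m\otimes H^k)^W \notag\\
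&=\{F\in S\otimes H^k\mid
(1\otimes(1-s_\alpha))F\in\alpha^{2m+1}S\otimes H^k,\ \forall\alpha\}^W.
\label{eq:cQ}
\end{align}
By Theorem \ref{thm:eg} this is a free $R$-module of rank $\dim H^k$. Its Hilbert
series is known \cite{felv,beg}. For $\delta\in\Der_S=S\otimes\fh$ we have
$(1\otimes(1-s_\alpha))\delta=\delta\alpha\otimes\alpha^\vee$. Hence
\begin{equation}\label{eq:aefy}
\cQ_m^2\cong D(\A,2m+1)^W,
\end{equation}
a relation found by Abe, Enomoto, Feigin and Yoshinaga \cite{aefy}. For the
primitive derivation $\partial_\ell$, the next lemma is also in
\cite[\S4]{aefy}.

\begin{lem}\label{lem:lower}
If $m\geq1$, then $\partial_iQ_m\subset Q_{m-1}$.
\end{lem}

\begin{proof}
Write $f\in Q_m$ as $f_++\alpha^{2m+1}f_-$ with $f_\pm$ invariant under
$s_\alpha$. Near a general point of the hyperplane $\alpha=0$, the field
$\partial_i$ is regular on $\fh/\langle s_\alpha\rangle$, where $\alpha^2$ is a
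coordinate. So $\partial_if=g_++\alpha^{2m-1}g_-$ with $g_\pm$ regular and
$s_\alpha$-invariant there. This holds for every $\alpha$, so $\partial_if$ is a
polynomial and lies in $Q_{m-1}$.
\end{proof}

\section{Relative de Rham cohomology and periods}\label{sec:adj}

\subsection{The period map}

For a morphism $\phi=(\phi_1,\dots,\phi_r):V\to\bC^r$ on a smooth affine
variety, put
$$
\Omega_\phi^\bullet=\Omega_V^\bullet\Big/\sum_id\phi_i\wedge\Omega_V^{\bullet-1},
$$
where $\Omega_V^\bullet$ denotes global algebraic forms. Our object is the
$R$-module $\cH^k=H^k(\Omega_\chi^\bullet)$. It is graded by \emph{weight}, a
linear function and its differential both having weight one.

Following \cite{yos}, consider the $W$-invariant map
$$
\widetilde\pi:\fh\times G/T\longrightarrow\fg,\qquad (x,gT)\longmapsto\Ad(g)x.
$$
It covers $\pi$, so it induces a morphism of complexes
$\Omega_\chi^\bullet\to S\otimes\Omega_{G/T}^\bullet$. On cohomology we get the
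\emph{period map}
$$
\per:\cH^k\longrightarrow(S\otimes H^k)^W.
$$
It is $R$-linear and takes weight to polynomial degree.

Let $\fg_x$ denote the centralizer of $x$. Let $Z\subset B$ be the set of points
$\pi(x)$ such that $[\fg_x,\fg_x]$ has a simple factor of rank at least two. It
is the closure of the set of points for which $[\fg_x,\fg_x]$ is simple of rank
two. It is empty if $\ell=1$ and has codimension two otherwise.

\begin{theorem}\label{thm:main}
Let $\fg$ be a simple Lie algebra of any type.
\begin{itemize}
\item[(1)] For every $j\geq0$,
$$
\cQ_{j+1}^{2j}\subset\per(\cH^{2j})\subset\cQ_2^{2j}.
$$
\item[(2)] For every $k$, the map $\per:\cH^k\to\cQ_2^k$ is an isomorphism over
$B\setminus Z$. Its kernel is the torsion submodule, and it induces an
isomorphism of graded $R$-modules
$$
(\cH^k)^{\vee\vee}\cong\bigl(Q_2\otimes H^k(G/T,\bC)\bigr)^W.
$$
\item[(3)] We have $\cH^0=R$ and $\cH^1=0$, and $\per$ gives
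$\cH^2\cong D(\A,5)^W$.
\end{itemize}
\end{theorem}

\begin{rem}
The period of the Kostant--Kirillov form $\zeta$ is the Euler vector field, so
its Gauss--Manin derivative $\nabla_\delta\zeta$ has period $\delta$. Thus the
isomorphism in (3) is inverse to the map $\delta\mapsto\nabla_\delta\zeta$ of
\cite{yos}. A different geometric approach to quasi-invariants, through
equivariant cohomology, is due to Berest and Ramadoss \cite{br}.
\end{rem}

The proof is completed in \S\ref{subsec:cocycle}, after some preparation.

\subsection{Invariant forms}

Suppose that a connected reductive group acts on $V$ and preserves $\phi$.
Contraction with a fundamental vector field is defined on
$\Omega_\phi^\bullet$. By Cartan's formula the group acts trivially on the
cohomology, which is therefore computed by invariant forms (Vey \cite{vey}).

We use two more classical results. Let $\fg_\reg$ be the set of $x$ with
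$\dim\fg_x=\ell$.

\begin{theorem}\cite{kos,sol}
\begin{itemize}
\item[(1)] For a finite dimensional $G$-module $M$, the $R$-module
$(\bC[\fg]\otimes M)^G$ is free of finite rank. The map $\fg_\reg\to B$ is
smooth, each of its fibers is one orbit, and $\fg\setminus\fg_\reg$ has
codimension at least two.
\item[(2)] The map $\pi^*:\Omega_B^\bullet\to(\Omega_\fh^\bullet)^W$ is an
isomorphism.
\end{itemize}
\end{theorem}

In particular $\cH^k$ is finitely generated. Let $E^k$ be the module of
invariant $k$-forms on $\fg$ whose pull-back to $\fh$ is zero. Then
$(\Omega_\fg^k)^G=\Omega_B^k\oplus E^k$, so $E^k$ is free, and
\begin{equation}\label{eq:E}
(\Omega_\chi^k)^G=E^k\Big/\sum_idP_i\wedge E^{k-1}\qquad(k\geq1).
\end{equation}
An invariant form is determined by its values at the points of $\fh$, and these
values are $T$-invariant. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$
and put $\varepsilon_\alpha=e_\alpha^*\wedge e_{-\alpha}^*$. Then
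\begin{equation}\label{eq:T}
(\fg^*)^T=\fh^*,\qquad
(\textstyle\bigwedge^2\fg^*)^T=\bigwedge^2\fh^*\oplus
\bigoplus_{\alpha\in\Phi^+}\bC\varepsilon_\alpha .
\end{equation}
Hence $E^0=E^1=0$, and the values on $\fh$ of a form in $E^2$ are combinations
of the $\varepsilon_\alpha$.

The next lemma is the simplest case of Brieskorn's theory \cite{bri}.

\begin{lem}\label{lem:quad}
Let $q$ be a nondegenerate quadratic form on a vector space $V$ of dimension
$\nu\geq3$. Let $\lambda$ be the contraction of a constant volume form $\vol$
with the Euler vector field.
\begin{itemize}
\item[(1)] $H^0(\Omega_q^\bullet)=\bC[q]$, the $\bC[q]$-module
$H^{\nu-1}(\Omega_q^\bullet)$ is free with basis $q\lambda$, and the other
cohomology groups vanish.
\item[(2)] A form of degree less than $\nu$ which is killed by $dq\wedge$ is a
multiple of $dq$.
\item[(3)] If $\omega$ is a $k$-form with $0<k<\nu-1$ and $dq\wedge d\omega=0$,
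then $\omega$ is exact modulo $dq$.
\end{itemize}
\end{lem}

\begin{proof}
The $SO(V)$-invariant forms have the $\bC[q]$-basis $1,dq,\lambda,\vol$. Since
$dq\wedge\lambda=2q\,\vol$ and $d\lambda=\nu\,\vol$, we get (1). Part (2) is the
exactness of the Koszul complex, and (3) follows from (1) and (2).
\end{proof}

\subsection{Localization}\label{subsec:loc}

Fix $x_0\in\fh$. Let $L\subset G$ be its centralizer, with Weyl group $W_L$ and
Lie algebra $\fl=\fz\oplus\fs$, where $\fz$ is the center and $\fs=[\fl,\fl]$.
Put $R_L=S^{W_L}$, let $\chi_L:\fl\to\fh/W_L$ be the adjoint quotient map, and
let $\cO$ be the local ring of $\fh/W_L$ at the image of $x_0$. For an
$L$-invariant morphism $\phi$ on an $L$-variety $V$, write $\widetilde\phi$ for
the induced morphism on $G\times_LV$.

The map $\fh/W_L\to B$ is \'etale near the image of $x_0$. Its base change takes
$\fg$ to $G\times_L\fl$ and $\fh$ to $W\times_{W_L}\fh$, by the slice theorem
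\cite{luna}. Using flat base change and (\ref{eq:cQ}), we obtain
\begin{equation}\label{eq:loc}
\begin{split}
\cO\otimes_R\cH^k&\cong\cO\otimes_{R_L}H^k(\Omega^\bullet_{\widetilde\chi_L}),\\
\cO\otimes_R\cQ_m^k&\cong\cO\otimes_{R_L}(Q_m(W_L)\otimes H^k)^{W_L}.
\end{split}
\end{equation}
We view elements of the last module as $W_L$-equivariant germs at $x_0$ of maps
$\fh\to H^k$. The period map becomes the pull-back along
$$
\fh\times G/T=G\times_L(\fh\times L/T)\longrightarrow G\times_L\fl.
$$

\begin{lem}\label{lem:ss}
Let $\phi:V\to\bC^r$ be an invariant morphism on a smooth affine $L$-variety.
There is a spectral sequence, natural in $(V,\phi)$,
$$
E_2^{p,t}=H^p(G/L)\otimes H^t(\Omega_\phi^\bullet)\Longrightarrow
H^{p+t}(\Omega^\bullet_{\widetilde\phi}).
$$
\end{lem}

\begin{proof}
Filter $\Omega^\bullet_{\widetilde\phi}$ by the powers of the ideal generated by
the $1$-forms of $G/L$, and take $G$-invariants. The $p$-th graded piece is
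$(\bigwedge^p(\fg/\fl)^*\otimes\Omega_\phi^{\bullet-p})^L$. As $L$ acts trivially
on $H^t(\Omega_\phi^\bullet)$,
$$
E_1^{p,t}=(\Omega^p_{G/L})^G\otimes H^t(\Omega_\phi^\bullet).
$$
There is no nonzero invariant $1$-form on $G/L$, so $d_1$ vanishes on
$E_1^{0,t}$. The Leibniz rule gives $d_1=d\otimes1$.
\end{proof}

For the projection $\fh\times L/T\to\fh$, this is the Leray spectral sequence of
$G/T\to G/L$ tensored with $S$. It degenerates, since all degrees are even.
Recall that $H^\bullet(G/L)=H^{W_L}$. It is nonzero exactly in the even degrees
from $0$ to $\dim_\bC G/L$, and its top part is spanned by a power of $c(x_0)$.

\begin{prop}\label{prop:local}
The image of $\cH^k$ under $\per$ lies in $\cQ_2^k$, and
$\per:\cH^k\to\cQ_2^k$ is an isomorphism over $B\setminus Z$.
\end{prop}

\begin{proof}
For $\mathfrak{sl}_2$, the form $q\lambda$ has weight five and nonzero integral
over the sphere. So its period generates $\alpha^5\bC[\alpha^2]\otimes H^2$, and
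the assertion follows from Lemma \ref{lem:quad}.

Let $\pi(x_0)\notin Z$, so that $\fs=\mathfrak{sl}_2^{\oplus r}$ with $r\geq0$.
By the K\"unneth formula, the period map of $\fl$ is an isomorphism
$$
H^t(\Omega^\bullet_{\chi_L})\cong(Q_2(W_L)\otimes H^t(L/T))^{W_L}.
$$
The spectral sequence for $\chi_L$ has only even degrees, so it degenerates.
Thus $H^k(\Omega^\bullet_{\widetilde\chi_L})\to(S\otimes H^k)^{W_L}$ is a
filtered map whose associated graded map is an isomorphism onto the associated
graded module of
$$
M=(Q_2(W_L)\otimes H^k)^{W_L}.
$$
It remains to see that the image lies in $M$ after tensoring with $\cO$.

This is clear for $r=0$. For $r=1$ the filtration has two steps, and the
submodule is $R_L\otimes H^k(G/L)\subset M$. So membership in $M$ can be tested
on the quotient, where it is known. Applying the case $r=1$ at a general point
of each reflecting hyperplane gives $\per(\cH^k)\subset\cQ_2^k$. By
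(\ref{eq:loc}), this is the required inclusion for every $r$.
\end{proof}

\subsection{Construction of cocycles}\label{subsec:cocycle}

\begin{prop}\label{prop:construct}
Every element of $\cQ_{j+1}^{2j}$ is the period of a class in $\cH^{2j}$.
\end{prop}

\begin{proof}
Let $f\in Q_{j+1}$ be homogeneous, and let $\kappa$ be a smooth closed
$(j,j)$-form on the flag manifold. The elements
$F=\sum_{w\in W}w(f\otimes[\kappa])$ span $\cQ_{j+1}^{2j}$, so it suffices to
realize $F$.

Let $\widetilde\fg$ be the manifold of pairs consisting of a Borel subalgebra and
an element of it. It maps to the flag manifold, to $\fh$, and by the proper
Grothendieck--Springer map $\mu$ to $\fg$. The last two maps agree over $B$. Over
the regular semisimple locus, $\mu$ is the Galois covering $\widetilde\pi$.

By Lemma \ref{lem:lower}, the function
$\partial^\beta f=\partial_1^{\beta_1}\cdots\partial_\ell^{\beta_\ell}f$ is a
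polynomial for $|\beta|\leq j+1$. Pull it and $\kappa$ back to $\widetilde\fg$,
and define currents of type $(j,j)$ on $\fg$ by
$$
\Theta^0_\beta=\mu_*(\partial^\beta f\cdot\kappa),\qquad|\beta|\leq j+1.
$$
Write $d=d'+d''$ for the decomposition by type. For a family of currents
$\Theta=(\Theta_\beta)_{|\beta|\leq a}$ put
$$
(\mathsf D\Theta)_\beta=d'\Theta_\beta-\sum_idP_i\wedge\Theta_{\beta+1_i},
\qquad|\beta|\leq a-1,
$$
where $1_i$ is the $i$-th unit vector. Then $\mathsf D^2=0$ and
$\mathsf Dd''=-d''\mathsf D$. We have $d''\Theta^0=0$, and
$\mathsf D\Theta^0=0$ by the chain rule.

Suppose that $r<j$ and that $\Theta^r$ is a family of type $(j+r,j-r)$, indexed
by $|\beta|\leq j+1-r$ and killed by $d''$ and $\mathsf D$. The Dolbeault complex
of currents on $\fg\cong\bC^n$ is exact in positive degrees, so
$\Theta^r=d''U$ for some family $U$. Put $\Theta^{r+1}=-\mathsf DU$. This family
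is again killed by $d''$ and $\mathsf D$, and
\begin{equation}\label{eq:step}
\Theta^r_0-\Theta^{r+1}_0=dU_0-\sum_idP_i\wedge U_{1_i}.
\end{equation}
The last family $\Theta^j$ has type $(2j,0)$ and is $d''$-closed. So it consists
of holomorphic forms, and $d\Theta^j_0=\sum_idP_i\wedge\Theta^j_{1_i}$.

Pull (\ref{eq:step}) back to $\fh_\reg\times G/T$, multiply by a closed compactly
supported form on $G/T$ of degree $4N-2j$, and integrate over $G/T$. The right
hand side gives zero by Stokes' theorem and for reasons of degree. By Poincar\'e
duality, $\Theta_0^j$ and $\Theta^0_0$ have the same class on each regular
semisimple orbit. Since $\widetilde\pi^*\mu_*=\sum_ww^*$ on that locus, this class
is given by $F$. Finally, take the component of weight $\deg f$ in the Taylor
series of $\Theta_0^j$. It is a polynomial cocycle of $\Omega_\chi^\bullet$ with
period $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
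Propositions \ref{prop:local} and \ref{prop:construct} give (1). Part (2) follows
from Proposition \ref{prop:local}, since $\cQ_2^k$ is free and $Z$ has
codimension at least two. By (\ref{eq:E}), the invariant complex begins with
$R\to0\to E^2$. So $\cH^0=R$, $\cH^1=0$, and $\cH^2\subset E^2$ has no torsion.
Thus $\per$ is injective on $\cH^2$, and its image is
$\cQ_2^2\cong D(\A,5)^W$ by (1) and (\ref{eq:aefy}).
\end{proof}

\section{Freeness of the cohomology}\label{sec:free}

By Theorem \ref{thm:main}, $\cH^k$ is free if and only if
$\per:\cH^k\to\cQ_2^k$ is bijective. If $k$ is odd or $k>2N$, this means that
$\cH^k=0$. Since $\Omega_\chi^n=\bC\,\vol$ consists of exact forms, $\cH^k=0$ for
$k\geq n$.

\begin{theorem}\label{thm:free}
Let $0\leq k<n$. Assume that $k\neq5$ if $\ell\geq3$, and that $k\neq5,7,9$ if
$\fg$ is of type $G_2$. Then $\cH^k$ is a free $R$-module if and only if one of
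the following holds.
\begin{itemize}
\item[(a)] $k\leq3$.
\item[(b)] $k=2N$ and $\ell\leq3$.
\item[(c)] $k$ is odd, $k<2N$ and $\ell=2$.
\end{itemize}
Moreover, for $0\leq j\leq N$ the map $\per:\cH^{2j}\to\cQ_2^{2j}$ is surjective
if and only if $j\in\{0,1,N\}$. For the other $j$, its cokernel has support $Z$.
\end{theorem}

\begin{example}
For $\mathfrak{sl}_3$ the modules $\cH^0,\cH^2,\cH^6$ are free of ranks $1,2,1$.
The module $\cH^4$ has rank two and is not free, even modulo torsion. The only
other nonzero module is $\cH^7$, which is one-dimensional by Proposition
\ref{prop:last} below.
\end{example}

The theorem is proved in the five subsections that follow.

\subsection{Forms on the regular locus}

Let $C^\bullet$ be the complex of invariant relative forms of the smooth map
$\fg_\reg\to B$. For $\theta\in C^k$ put
$$
\theta_x(X_1,\dots,X_k)=\theta([X_1,x],\dots,[X_k,x]).
$$
The map $x\mapsto\theta_x$ extends over $\fg$. This identifies $C^k$ with the
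equivariant polynomial maps $\fg\to\bigwedge^k\fg^*$ which are
\emph{horizontal}, meaning that $\iota_X\theta_x=0$ for $x\in\fg_\reg$ and
$X\in\fg_x$. By continuity it is enough to check this for regular semisimple
$x$. The differential is the Chevalley--Eilenberg differential of
$\bigwedge^\bullet\fg^*$, applied pointwise. For $x\in\fh$, $\theta_x$ is an
invariant form on $G/T$. So a cocycle of $C^k$ has a period in
$(S\otimes H^k)^W$. These periods form an $R$-algebra $\cP=\bigoplus\cP^k$.

The Kostant--Kirillov form $\zeta\in C^2$ is symplectic on the fibers, and
$\zeta_x=\sum_{\alpha\in\Phi^+}\alpha(x)\varepsilon_\alpha$ for $x\in\fh$.

\begin{lem}\label{lem:P}
\begin{itemize}
\item[(1)] $\cP^2=(S\otimes H^2)^W$.
\item[(2)] Every differential operator on $B$ of order at most two maps
$\per(\cH^k)$ into $\cP^k$.
\item[(3)] Let $F\in\cP^{2N-2}$. There is an equivariant polynomial map
$A:\fg\to\End\fg$ with the following property. Define $f_\alpha\in S$ by
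$A(x)e_\alpha=f_\alpha(x)e_\alpha$ for $x\in\fh$. Then
$f_{-\alpha}=-f_\alpha\in\alpha S$, and
$$
F(x)=(f_\alpha/\alpha)(x)\cdot c(x)^{N-1}\qquad\text{whenever }\alpha(x)=0.
$$
\end{itemize}
\end{lem}

\begin{proof}
(1) The cocycle $(X,Y)\mapsto(\grad P_i(x),[X,Y])$ has period $c(\grad P_i)$.
These periods generate $(S\otimes H^2)^W$ by Solomon's theorem.

(2) Let $d\omega=\sum dP_i\wedge\eta_i$ with $\omega$ and the $\eta_i$ invariant.
Then $\sum dP_i\wedge d\eta_i=0$, so
$dP_1\wedge\dots\wedge dP_\ell\wedge d\eta_i=0$. Thus $\eta_i$ defines a cocycle
of $C^k$. It is the Gauss--Manin derivative of $\omega$, so its period is
$\partial_i\per(\omega)$. Locally on $\fg_\reg$ we can write
$d\eta_i=\sum_jdP_j\wedge\eta_{ij}$. The $\eta_{ij}$ are unique as relative
forms, so they glue to elements of $C^k$. In the same way they are cocycles, with
periods $\partial_j\partial_i\per(\omega)$.

(3) The symplectic star operator of $\zeta$ is an isomorphism
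$C^2\to C^{2N-2}$. So $F$ is the period of $\theta=(N-1)!\,{*\beta}$ for some
$\beta\in C^2$. Define $A$ by $\beta_x(X,Y)=(A(x)X,Y)$. Then
$\beta_x=\sum_{\alpha\in\Phi^+}f_\alpha(x)\varepsilon_\alpha$ on $\fh$.
Equivariance and skew symmetry give $s_\alpha f_\alpha=f_{-\alpha}=-f_\alpha$, so
$\alpha$ divides $f_\alpha$. For $x\in\fh$ we have
$$
\theta_x=(N-1)!\sum_{\alpha\in\Phi^+}(f_\alpha/\alpha)(x)
\prod_{\gamma\in\Phi^+\setminus\{\alpha\}}\gamma(x)\varepsilon_\gamma .
$$
If $\alpha(x)=0$, only the term of index $\alpha$ remains, and it equals
$(f_\alpha/\alpha)(x)\,\zeta_x^{N-1}$.
\end{proof}

\subsection{Vanishing in odd degrees}

\begin{lem}\label{lem:C}
We have $H^3(C^\bullet)=0$ and $C^{2N-1}=0$. In type $B_2$ we also have
$H^5(C^\bullet)=0$.
\end{lem}

\begin{proof}
Let $\theta\in C^3$ be closed and let $x$ be regular semisimple. As
$H^3(G/T)=0$, we have $\theta_x=d\beta'$ for a $2$-cochain $\beta'$ which is
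invariant and horizontal for $\fg_x$. So $\theta$ takes values in
$d(\bigwedge^2\fg^*)$. Composing with an equivariant linear section of $d$, we
obtain an equivariant polynomial map $\beta:\fg\to\bigwedge^2\fg^*$ with
$d\beta=\theta$. Since $H^1(\fg)=H^2(\fg)=0$, we have $\beta_x-\beta'=d\xi$ for a
unique $\xi\in\fg^*$, which is then $\fg_x$-invariant. By Cartan's formula $d\xi$
is horizontal. Hence $\beta\in C^2$.

The module $C^{2N-1}$ vanishes because $\bigwedge^{2N-1}(\fg/\fh)^*$ has no zero
weight.

In type $B_2$, multiplication by $\zeta$ is a bijection $C^3\to C^5$. The
invariant forms on $G/T$ have dimensions $0,4,4$ in degrees $1,2,3$, and likewise
in degrees $7,6,5$. Since $\dim H^2=\dim H^6=2$ and $H^3=0$, the closed ones have
dimension two in both degree $3$ and degree $5$. So if $\theta\in C^3$ and
$\zeta\wedge\theta$ is closed, then $\theta$ is closed, hence exact.
\end{proof}

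\begin{lem}\label{lem:ranktwo}
Suppose that $\ell=2$ and $0<k<2N$. If $H^k(C^\bullet)=0$, then $\cH^k=0$.
\end{lem}

\begin{proof}
Multiplication by $dP_1\wedge dP_2$ identifies $C^\bullet$ with the complex of
invariant forms on $\fg$ killed by $dP_1$ and $dP_2$, shifted by two.

Let $d\omega=dP_1\wedge\eta_1+dP_2\wedge\eta_2$ with invariant $k$-forms
$\omega,\eta_1,\eta_2$. The form $dP_1\wedge d\eta_2$ is closed and is killed by
$dP_1$ and $dP_2$. By hypothesis it has a primitive which is killed by both. By
Lemma \ref{lem:quad} (2), this primitive is $dP_1\wedge\xi$, where
$dP_1\wedge dP_2\wedge\xi=0$. Then $dP_1\wedge d(\eta_2+\xi)=0$. By Lemma
\ref{lem:quad} (3), $\eta_2+\xi\equiv d\beta$ modulo $dP_1$ for some $\beta$.
Consequently
$$
dP_1\wedge d(\omega+dP_2\wedge\beta)=dP_1\wedge dP_2\wedge(\eta_2-d\beta)=0.
$$
Another application of Lemma \ref{lem:quad} (3) shows that $\omega$ is a
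coboundary in $\Omega_\chi^\bullet$.
\end{proof}

\begin{prop}\label{prop:three}
For every $\fg$ we have $\cH^3=0$.
\end{prop}

\begin{proof}
The map $(E^2)^{\oplus\ell}\to E^3$, $(\eta_i)\mapsto\sum dP_i\wedge\eta_i$, is
injective, as one sees from the values at regular points of $\fh$. By
(\ref{eq:E}), $(\Omega_\chi^3)^G$ has projective dimension at most one. Define $M$
by the exact sequence
$$
0\longrightarrow\cH^2\longrightarrow E^2\stackrel{d}{\longrightarrow}
(\Omega_\chi^3)^G\longrightarrow M\longrightarrow0.
$$
Since $\cH^2$ and $E^2$ are free, $M$ has projective dimension at most two. By the
Auslander--Buchsbaum formula, the associated primes of $\cH^3\subset M$ have
height at most two.

If $\cH^3\neq0$, its support therefore contains a point $\pi(x_0)$ for which
$\fs$ has rank at most two. This point lies in $Z$, so $\fs$ is simple of rank
two. But then $H^1(\Omega^\bullet_{\chi_L})=H^3(\Omega^\bullet_{\chi_L})=0$ by
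Theorem \ref{thm:main} and Lemmas \ref{lem:C} and \ref{lem:ranktwo}. Lemma
\ref{lem:ss} and (\ref{eq:loc}) give $\cO\otimes_R\cH^3=0$, a contradiction.
\end{proof}

\subsection{The degree $2N$}

\begin{prop}\label{prop:top}
The map $\per:\cH^{2N}\to\cQ_2^{2N}=R\Delta^5\otimes H^{2N}$ is surjective. It is
bijective if $\ell\leq3$.
\end{prop}

\begin{proof}
The form $\omega_0=\iota_{\grad P_1}\cdots\iota_{\grad P_\ell}\vol$ has weight
$n+\sum(d_i-2)=3N$. It restricts to a nonzero invariant volume form on each
regular semisimple orbit. Any $(2N+1)$-form $\eta$ satisfies
$dP_1\wedge\dots\wedge dP_\ell\wedge\eta=0$. Contract this identity with all the
$\grad P_i$. Since $\det(\grad P_i,\grad P_j)$ is a nonzero constant times
$\Delta^2$, we find that $\Delta^2\eta=0$ in $\Omega_\chi^\bullet$. Hence
$\Delta^2\omega_0$ is a cocycle. Its period is nonzero of degree $5N$, so it
generates $\cQ_2^{2N}$.

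For $\ell=1$, injectivity is part of Theorem \ref{thm:main}. Let $\ell=2$ or $3$,
and let $\omega$ be an invariant cocycle with period zero. Write
$d\omega=\sum dP_i\wedge\eta_i$ with $\eta_i$ invariant. On each regular
semisimple orbit, $\eta_i$ is an invariant form of top degree with period zero,
so it vanishes there. Thus $d\omega$ is killed by every product of $\ell-1$ of
the $dP_i$.

We claim that $dP_1\wedge d\omega=0$. For $\ell=2$ this has just been shown. For
$\ell=3$ write $d\omega=\iota_b\vol$ with an invariant bivector field $b$. At a
regular point of $\fh$, the $\bigwedge^2\fh$-component of $b$ vanishes. By
(\ref{eq:T}), $b$ is then a combination of the $e_\alpha\wedge e_{-\alpha}$, and
the claim follows. Since $2N<n-1$, Lemma \ref{lem:quad} (3) shows that $\omega$ is
a coboundary.
\end{proof}

\subsection{An obstruction in the intermediate degrees}

We first need a fact about the two non simply laced algebras of rank two.

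\begin{lem}\label{lem:cov}
Let $\fs$ be of type $B_2$ or $G_2$, with Cartan subalgebra $\fa$, Coxeter number
$h$ and nonzero invariant quadratic form $q$. Let $A:\fs\to\End\fs$ be equivariant
and homogeneous of degree $h-3$. Write $A(y)e_\alpha=g_\alpha(y)e_\alpha$ for
$y\in\fa$, and assume that $g_{-\alpha}=-g_\alpha$. Then there are constants
$a_i$, independent of the root $\alpha$, such that
$$
g_\alpha=\sum_{i=0}^{h/2-2}a_iq^i\alpha^{h-3-2i}.
$$
\end{lem}

\begin{proof}
The polynomial $g_\alpha$ has odd degree and is odd under $s_\alpha$. So it has
the stated form, with constants depending only on the length of $\alpha$. After
subtracting $\sum a_iq(y)^i(\ad y)^{h-3-2i}$ from $A$, we may assume that
$g_\alpha=0$ for all short roots. We show that $g_\gamma=0$ for every long root
$\gamma$.

There are two non-proportional short roots $\alpha$ with
$\gamma(\alpha^\vee)=h/2$. Fix one. The root spaces of $\gamma-i\alpha$,
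$0\leq i\leq h/2$, span an irreducible module $V$ of the subalgebra
$\mathfrak{sl}_2$ attached to $\alpha$. It is a weight space of $\ker\alpha$, so it
is preserved by $A(y)$ for $y\in\ker\alpha\oplus\mathfrak{sl}_2$.

Every equivariant polynomial map $\mathfrak{sl}_2\to\End V$ is a combination,
with invariant coefficients, of the powers of the representing matrix. Indeed,
$\End V$ has one summand of dimension $2i+1$ for each $i<\dim V$. The covariants
with values in that summand are generated in degree $i$, and the powers are
triangular with respect to these generators.

Hence there is $\Pi(t)\in\bC[\fa][t]$ with
$g_{\gamma-i\alpha}=\Pi(\gamma-i\alpha)$ for $0\leq i\leq h/2$. The roots with
$0<i<h/2$ are short, so $\prod_{0<i<h/2}(t-\gamma+i\alpha)$ divides $\Pi$. Thus
$\alpha^{h/2-1}$ divides $g_\gamma$. Using both choices of $\alpha$, we find a
factor of $g_\gamma$ of degree $h-2$. So $g_\gamma=0$.
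\end{proof}

\begin{prop}\label{prop:middle}
If $2\leq j\leq N-1$, the cokernel of $\per:\cH^{2j}\to\cQ_2^{2j}$ has support
$Z$.
\end{prop}

\begin{proof}
The support is closed and lies in $Z$. So it suffices to take $x_0$ with $\fs$
simple of rank two, and to derive a contradiction from
\begin{equation}\label{eq:assume}
\cO\cdot\per(\cH^{2j})=\cO\otimes_R\cQ_2^{2j}.
\end{equation}
We shall produce an element of $\cO\cP^{2N-2}$ which violates Lemma
\ref{lem:P} (3).

Let $h\in\{3,4,6\}$ be the Coxeter number of $\fs$, which is also its number of
positive roots. Let $y$ denote the component of $x\in\fh$ in $\fa=\fh\cap\fs$.
Choose coordinates $z_1,z_2$ on $\fa$ in which $W_L$ is generated by
$z_1\leftrightarrow z_2$ and $(z_1,z_2)\mapsto(\rho z_1,\rho^{-1}z_2)$, with
$\rho$ a primitive $h$-th root of unity. The basic invariants are $q=z_1z_2$ and
$u=z_1^h+z_2^h$, and the reflecting lines are $z_1=\rho^az_2$. Write
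$c(y)=z_1c_1+z_2c_2$ with $c_1,c_2\in H^2$, and put
$$
b_i=z_2^{h-i}c_1^i+z_1^{h-i}c_2^i\in(S\otimes H^{2i})^{W_L},\qquad0<i<h.
$$

\emph{Step 1.} We invert the primitive derivation, as in \cite{yos-prim}. Here it
is
$$
D=\frac{\partial}{\partial u}=\frac{\vartheta}{h(z_1^h-z_2^h)},\qquad
\vartheta=z_1\frac{\partial}{\partial z_1}-z_2\frac{\partial}{\partial z_2}.
$$
On the span of the monomials $z_1^az_2^{a'}$ with $a\not\equiv a'\pmod h$, the
operator $\vartheta$ is invertible. On this span,
$Jf=h\vartheta^{-1}((z_1^h-z_2^h)f)$ defines a $W_L$-equivariant endomorphism with
$DJ=1$. If $f\in Q_m(W_L)$, then $Jf\in Q_{m+1}(W_L)$. Indeed,
$g=(1-s_\alpha)Jf$ vanishes on $\alpha=0$, the polynomial $\vartheta g$ is
divisible by $\alpha^{2m+2}$, and $\vartheta\alpha$ is prime to $\alpha$.

Take $i=\min(j,h-1)$, so that $i\geq2$ and $0\leq j-i\leq N-h$. By (\ref{eq:loc}),
$(J^2b_i)\,c(x_0)^{j-i}$ lies in the right hand side of (\ref{eq:assume}). The
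field $D$ is an $\cO$-linear combination of $\partial_1,\dots,\partial_\ell$.
Applying $D^2$ and Lemma \ref{lem:P} (2), we get
$$
b_i\,c(x_0)^{j-i}\in\cO\cP^{2j}.
$$

\emph{Step 2.} The class $v=c(x_0)^{N-h}$ spans the top cohomology of $G/L$. It is
killed by the $W_L$-invariant class $c_1c_2$, so $c(y)b_rv=qb_{r+1}v$ for
$0<r<h-1$. By Lemma \ref{lem:P} (1) and (\ref{eq:loc}), both $c(x_0)$ and $c(y)$
lie in $\cO\cP^2$. Multiplying the element of Step 1 by
$q^{i-2}c(y)^{h-1-i}c(x_0)^{N-h-j+i}$, we obtain
$$
F=q^{h-3}b_{h-1}v\in\cO\cP^{2N-2}.
$$

\emph{Step 3.} Let $y\neq0$ tend to $0$ along the line $z_1=\rho^az_2$, and let
$\alpha$ be a root of $\fs$ vanishing on that line. Since $z_1^h=z_2^h$ there,
\begin{align*}
F(x_0+y)&=q^{h-2}z_1^{-h}\,c(y)^{h-1}v,\\
c(x_0+y)^{N-1}&=\tbinom{N-1}{h-1}\,c(y)^{h-1}v+O(|y|^h).
\end{align*}
The class $c(y)^{h-1}v$ is nonzero by the Leray--Hirsch theorem, because
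$c(y)^{h-1}$ is nonzero in
$H^\bullet(L/T)=\bC[c_1,c_2]/(c_1c_2,c_1^h+c_2^h)$. Lemma \ref{lem:P} (3), extended
$\cO$-linearly, provides an $L$-equivariant map $A$ defined near $x_0$ in $\fl$,
with
\begin{equation}\label{eq:wall}
\tbinom{N-1}{h-1}\,(f_\alpha/\alpha)(x_0+y)=q^{h-2}z_1^{-h}\,(1+O(|y|)).
\end{equation}
If $h=3$, the right hand side has a pole at $y=0$. This is impossible, as
$f_\alpha/\alpha$ is regular at $x_0$.

If $h=4$ or $6$, the leading term on the right is $(-1)^aq^{h/2-2}$. Restrict
$A(x_0+y)$, for $y\in\fs$, to $\fs$ and project it to $\fs$. Apply Lemma
\ref{lem:cov} to the Taylor component of degree $h-3$. It shows that the term of
degree $h-4$ on the left of (\ref{eq:wall}) is the same multiple of $q^{h/2-2}$ on
every reflecting line. Comparing $a=0$ with $a=1$ gives a contradiction.
\end{proof}

\subsection{Torsion}

\begin{prop}\label{prop:last}
Let $\ell\geq2$. The map $H^{n-1}(\Omega_{P_1}^\bullet)\to\cH^{n-1}$ is
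surjective, and the classes of $P_1^a\lambda$ with $1\leq a\leq d_2-2$ form a
basis of $\cH^{n-1}$. In particular $\dim_\bC\cH^{n-1}=d_2-2>0$.
\end{prop}

\begin{proof}
The map is surjective because $\Omega_{P_1}^n=\Omega_\chi^n$. Its kernel $K$ is a
graded submodule of $P_1\bC[P_1]\lambda$. It is spanned by the classes of the
forms $dP_i\wedge\iota_b\vol$, where $i\geq2$ and $b$ is an invariant bivector
field.

Use the Killing form to regard $b$ as an element of $\Omega_B^2\oplus E^2$. If
$b\in E^2$, then $dP_i\wedge\iota_b\vol=0$ by (\ref{eq:T}). The coefficients of an
element of $\Omega_B^2$ have degree at least $d_2$. So $K$ is spanned by forms
with coefficients of degree at least $2d_2-1$, that is,
$K\subset P_1^{d_2-1}\bC[P_1]\lambda$.

Conversely, the class of $dP_2\wedge\iota_{\grad P_2}\lambda$ lies in $K$ and is a
constant multiple of $P_1^{d_2-1}\lambda$. Let $\mathfrak k$ be a compact real
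form of $\fg$. On the unit sphere of $\sqrt{-1}\,\mathfrak k$ this form equals
$|\xi|^2\lambda$, where $\xi$ is the gradient of the restriction of $P_2$. That
restriction is real and not constant, so the integral over the sphere is nonzero.
Hence the multiple is nonzero.
\end{proof}

\begin{prop}\label{prop:torsion}
The module $\cH^k$ has nonzero torsion in each of the following cases.
\begin{itemize}
\item[(1)] $2N<k<n$.
\item[(2)] $\ell\geq3$, $k$ is odd and $7\leq k<2N$.
\item[(3)] $\ell\geq4$ and $k=2N$.
\end{itemize}
\end{prop}

\begin{proof}
Take $x_0$ with $\fs$ simple of rank $r\geq2$. Let $\nu=\dim\fs$, let $q$ be the
Killing quadratic form of $\fs$, and put
$\phi=\mathrm{id}\times q:\fz\oplus\fs\to\fz\times\bC$. Apply Lemma \ref{lem:ss}
to the three complexes
$$
\Omega^\bullet_{\widetilde\phi}\longrightarrow\Omega^\bullet_{\widetilde\chi_L}
\longrightarrow S\otimes\Omega^\bullet_{G/T}.
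$$
The first spectral sequence has only the rows $t=0$ and $t=\nu-1$. Its bottom row
injects into that of the third, which degenerates. So the first degenerates as
well. By Proposition \ref{prop:last} its row $\nu-1$ maps onto the row $\nu-1$ of
the second, and the second has no higher row. Therefore, in the second,
\begin{equation}\label{eq:row}
E_\infty^{p,\nu-1}=H^p(G/L)\otimes H^{\nu-1}(\Omega^\bullet_{\chi_L}).
\end{equation}
Put $p_0=\dim_\bC G/L=2N+r-\nu$. For every even $p$ with $0\leq p\leq p_0$, the
module (\ref{eq:row}) stays nonzero after tensoring with $\cO$. By
(\ref{eq:loc}),
$$
\cH^k\neq0\qquad\text{for }k=\nu-1,\ \nu+1,\ \dots,\ 2N+r-1.
$$
The Dynkin diagram has connected subdiagrams of each rank $r=2,\dots,\ell$, which
gives (1). If $\ell\geq3$ it has a subdiagram of type $A_2$, for which $\nu=8$.
This gives (2). In both cases $\cH^k$ is a torsion module.

For (3) take $r=3$, so that $p_0\geq2$. The last step of the filtration of
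$\cO\otimes_R\cH^{2N}$ is a quotient of $\cO\otimes E_2^{p_0,\nu-3}$. By
Proposition \ref{prop:top} for $\fs$, this step already maps onto
$\cO\otimes_R\cQ_2^{2N}$. It is a proper submodule, by (\ref{eq:row}) with
$p=p_0-2$. So $\per$ is not injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Freeness in case (a) follows from Theorem \ref{thm:main} and Proposition
\ref{prop:three}, and in case (b) from Proposition \ref{prop:top}. In case (c)
the degrees to consider are $1$, $3$, $2N-1$, and $5$ for $B_2$. These are covered
by (a) and Lemmas \ref{lem:C} and \ref{lem:ranktwo}. Every other pair $(\fg,k)$
allowed in the theorem falls under Proposition \ref{prop:middle} or Proposition
\ref{prop:torsion}. The assertions on surjectivity are Theorem \ref{thm:main} (3)
and Propositions \ref{prop:top} and \ref{prop:middle}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:pbm}

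The modules left out of Theorem \ref{thm:free} are torsion modules supported in
$Z$, so the only question about their freeness is whether they vanish. The
argument of Proposition \ref{prop:three} does not reach degree five, since it
relies on the freeness of the preceding cohomology module.

\begin{pbm}
Is $\cH^5=0$ for every simple Lie algebra? Do $\cH^7$ and $\cH^9$ vanish in type
$G_2$?
\end{pbm}

For $2\leq j\leq N-1$ we have found the support of the cokernel of the period
map, but not the cokernel itself. By Theorems \ref{thm:main} and \ref{thm:free},
the least $m$ with $\cQ_m^{2j}\subset\per(\cH^{2j})$ satisfies
$3\leq m\leq j+1$. In particular it equals $3$ for $j=2$.

\begin{pbm}
Describe $\per(\cH^{2j})$ inside $\cQ_2^{2j}$. Does it contain $\cQ_3^{2j}$ for
every $j$?
\end{pbm}

\end{document}
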